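\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newtheorem*{thmA}{Theorem \ref{thm: versal}}
\newtheorem*{thmB}{Theorem \ref{thm: smooth}}
\newtheorem*{thmC}{Theorem \ref{thm: murphy}}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\db}{\bar\partial}
\newcommand{\ho}{\mathbin{\widehat{\otimes}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\curv}{\mathsf{F}}
\newcommand{\Def}{\operatorname{Def}}
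\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Iso}{\operatorname{Iso}}

\begin{document}

\title{The Bogomolov--Tian--Todorov problem for gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the versal deformation, as an algebroid stack, of every holomorphic gerbe on a compact K\"ahler
manifold with $c_1=0$. Its base is smooth if the fundamental group is finite; in general, the singularities
which occur are exactly those of schemes of finite type over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}
By the theorem of F.~Bogomolov, G.~Tian and A.~Todorov (\cite{Bo, Ti, To}), deformations of a compact K\"ahler
manifold $X$ with trivial canonical bundle are unobstructed. S.~Barannikov and M.~Kontsevich proved in \cite{BK}
the corresponding statement for the whole algebra of polyvector fields. In view of the formality theorem
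(\cite{K, K1}) it follows that $\cO_X$ is unobstructed as an algebroid stack, that is, when noncommutative and
gerby deformations are allowed.

Here we ask whether the same holds for an arbitrary holomorphic gerbe $\cS$ on $X$, i.e.\ a twisted form of
$\cO_X$. If the Dixmier--Douady class of $\cS$ is torsion, as it is for algebraic gerbes, then by \cite{BGNT2}
the deformation functor is that of $\cO_X$ and the answer is positive. For a class of infinite order the closest
results belong to twisted generalized complex geometry (\cite{H, Gu}), where Y.~Li \cite{L} proved a
Tian--Todorov theorem under the additional assumption that there is a generalized K\"ahler structure. Deformations
of gerbes and of their derived categories in the algebraic setting are studied in \cite{Ku}. As far as we know,
for general $\cS$ the question has been open. We answer it by determining the versal deformation in all cases.

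By a \emph{Calabi--Yau manifold} we mean a connected compact K\"ahler manifold whose first Chern class vanishes in
real cohomology. Let $S$ be the power series ring which is the base of the Kuranishi family $x$ of deformations
of $\cO_X$. The family defines a differential $d_x$ on polyvector fields and a morphism of complexes
$\epsilon_x$ from differential forms to polyvector fields (see \ref{subsection: substitution}). Our main result
says that $\cS$ deforms exactly along the locus where $\epsilon_x$ kills its Dixmier--Douady class:

\begin{thmA}
Suppose that $\cS$ is a holomorphic gerbe on a Calabi--Yau manifold $X$. Let $H$ be a closed $3$-form which
represents its Dixmier--Douady class, and let $I\subset S$ be the ideal of the locus where $\epsilon_x(H)$ is
$d_x$-exact. Then $S/I$ is the base of a versal deformation of $\cS$.
\end{thmA}

Generators of $I$ are listed in \ref{subsection: equations}. They lead to the following answer to the question.

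\begin{thmB}
Suppose that $X$ is a Calabi--Yau manifold which has finite fundamental group or dimension at most two. Then the
deformations of every holomorphic gerbe on $X$ are unobstructed.
\end{thmB}

There is an obstructed gerbe on the product of an elliptic curve and a K3 surface (Example \ref{ex: threefold}).
In higher dimensions gerbes satisfy Murphy's law in the sense of R.~Vakil \cite{V}, and the law is sharp:

\begin{thmC}
The singularities of versal deformations of holomorphic gerbes on Calabi--Yau manifolds are exactly the
singularities of schemes of finite type over $\QQ$ at complex points. All of them occur for gerbes on complex
tori, and those at rational points occur for gerbes on abelian varieties.
\end{thmC}

Let us outline the argument. By \cite{BGNT1, BGNT2}, deformations of $\cS$ are solutions of a Maurer--Cartan
equation for polyvector fields which has the extra term $\epsilon_x(H)$. A priori the obstructions involve
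Massey products of all orders in $H$. To exclude them we let the form vary with $x$ within its cohomology class.
Using the Beauville--Bogomolov decomposition we find a representative whose image under $\epsilon_x$ is zero
wherever it is exact. A gauge transformation then turns $x$ into a family of deformations of $\cS$, and Bochner's
principle shows that this family is versal.

In Section \ref{prelim} we fix notation and recall the structure of Calabi--Yau manifolds. The Maurer--Cartan
equation of a gerbe is the subject of Section \ref{defgerbes}, and Section \ref{trivial} describes the Kuranishi
family of $\cO_X$. Theorem \ref{thm: versal} is proved in Section \ref{main}, and the other two theorems in
Section \ref{applications}.

\section{Preliminaries}\label{prelim}

\subsection{Notations}
Artin algebras and complete local algebras are commutative Noetherian local $\CC$-algebras with residue field
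$\CC$. The maximal ideal of $R$ is denoted by $\m_R$ or $\m$. For a vector space $V$ we put
$V\ho R=\varprojlim V\otimes R/\m^i$; a homomorphism of algebras acts on such spaces through the coefficients.

For a compact complex manifold $X$ we denote by $\cT_X$ its holomorphic tangent bundle, by
$A^\bullet=A^\bullet(X)$ the complex valued $C^\infty$ forms, and by $F^pA^\bullet$ their Hodge filtration. Let
\[
P^k=P^k(X):=\bigoplus_{p+q=k}A^{0,q}(X;{\textstyle\bigwedge^p}\cT_X).
\]
With the wedge product, the Schouten bracket and $\db$ this is a differential Gerstenhaber algebra. Its cohomology
is denoted by $\HT^\bullet(X)$. We write an element of $P^2$ as $\pi+\mu+\beta$, where $\pi$ is a bivector field,
$\mu\in A^{0,1}(X;\cT_X)$ and $\beta\in A^{0,2}$.

\subsection{Singularities}
Two complete local algebras have \emph{the same singularity} if they become isomorphic after finitely many power
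series variables are adjoined to each. If $M$ is a scheme of finite type over $\QQ$ and $\zeta\in M(\CC)$, the
singularity of $M$ at $\zeta$ is that of the completed local ring of $M\otimes\CC$ at $\zeta$.

A formal family over a complete local algebra $\Lambda$ is \emph{versal} for a deformation functor $D$ if the
induced morphism $\Hom(\Lambda,-)\to D$ is smooth. In this case $\Lambda$ is a power series ring over the hull of
$D$ (\cite{Sch}). Thus the singularity of $\Lambda$ depends only on $D$, and $D$ is unobstructed if and only if
$\Lambda$ is a power series ring.

\subsection{From forms to polyvector fields}\label{subsection: substitution}
Let $R$ be a complete local algebra and $x\in P^2\ho\m_R$. Put $d_x=\db+[x,\,\cdot\,]$. There is a unique
homomorphism of graded $R$-algebras
\[
\epsilon_x\colon A^\bullet\ho R\to P^\bullet\ho R
\]
such that $\epsilon_x(f)=f$ and $\epsilon_x(df)=d_xf$ for all functions $f$. In local coordinates $z_i$, with
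$\theta_i$ the odd generator of $P^\bullet$ corresponding to $\partial/\partial z_i$, we have
\[
[w,f]=(-1)^{|w|+1}\sum_i\frac{\partial f}{\partial z_i}\,\partial_{\theta_i}w,
\qquad
\epsilon_x(d\bar z_i)=d\bar z_i,
\qquad
\epsilon_x(dz_i)=-\partial_{\theta_i}x .
\]
If $\db x+\frac12[x,x]=0$, then $d_x^2=0$ and $\epsilon_x\circ d=d_x\circ\epsilon_x$.

\subsection{Calabi--Yau manifolds}\label{subsection: CY}
Let $X$ be a Calabi--Yau manifold. We fix a Ricci-flat K\"ahler metric on $X$ (\cite{Y}); the word
\emph{harmonic} always refers to it. The facts below can be found in \cite{Be}.

Every holomorphic tensor field on $X$ is parallel (Bochner's principle). There is a finite \'etale Galois cover
\begin{equation}\label{BB}
\tX=T\times\prod Y\times\prod Z\longrightarrow X
\end{equation}
in which $T$ is a complex torus and the remaining factors are simply connected, with trivial canonical bundle, and
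of two kinds. A factor $Y$ has dimension at least three and $h^{p,0}(Y)=0$ for $0<p<\dim Y$. A factor $Z$ carries a
holomorphic symplectic form $\sigma_Z$ which generates the algebra of holomorphic forms. In particular,
$\HT^1(Y)=\HT^1(Z)=0$.

The metric on $\tX$ is a product metric. The Galois group $G$ acts by isometries; it preserves the factor $T$ and
permutes the others.

\section{Deformations of gerbes}\label{defgerbes}

\subsection{The Maurer--Cartan equation}\label{subsection: MC}
A \emph{holomorphic gerbe} $\cS$ on $X$ is a twisted form of $\cO_X$, regarded as a stack of $\CC$-linear
categories. It has a class in $H^2(X;\cO_X^\times)$, whose image in $H^3(X;\ZZ)$ is the Dixmier--Douady class. By
the exponential sequence, an integral class is of this form if and only if its image in $H^3(X;\cO_X)$ vanishes.

A deformation of $\cS$ over an Artin algebra $R$ is a flat stack of $R$-linear categories together with an
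equivalence of its reduction with $\cS$. We denote by $\Def(\cS)(R)$ the set of equivalence classes of
deformations.

\begin{notation}
For $H\in A^3\ho R$ and $x\in P^2\ho\m_R$ let
\[
\curv_H(x):=\db x+\tfrac12[x,x]+\epsilon_x(H).
\]
\end{notation}

For a closed form $H\in F^1A^3$ the equation $\curv_H(x)=0$ is the Maurer--Cartan equation of an
$L_\infty$-structure $\mathfrak{s}_H$ on $P^\bullet[1]$, in which $H^{k,3-k}$ contributes to the $k$-ary
operation. This structure and the next theorem are due to P.~Bressler, A.~Gorokhovsky, R.~Nest and B.~Tsygan; see
\cite{BGNT1} for $C^\infty$ manifolds and \cite{BGNT2} for complex manifolds.

\begin{thm}[\cite{BGNT2}]\label{thm: BGNT}
Suppose that the closed form $H\in F^1A^3$ represents the image of the class of $\cS$ under
\[
d\log\colon H^2(X;\cO_X^\times)\to H^2(X;\Omega^1_{X,cl})=H^3(F^1A^\bullet).
\]
Then $\Def(\cS)(R)$ is in bijection, naturally in $R$, with the set of equivalence classes of Maurer--Cartan
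elements of $\mathfrak{s}_H\otimes\m_R$.
\end{thm}

A change of conventions multiplies $H$ by a nonzero constant, which has no effect on our statements. If $X$ is
K\"ahler, then $H^3(F^1A^\bullet)$ injects into $H^3(X;\CC)$. Therefore we may, and will, take for $H$ the harmonic
representative of a nonzero multiple of the Dixmier--Douady class. Thus $H$ is a multiple of a real form, and
$H^{0,3}=0$.

The differential of $\mathfrak{s}_H$ is $\db+h$, where
\[
h\colon A^{0,q}(X;{\textstyle\bigwedge^p}\cT_X)\to A^{0,q+2}(X;{\textstyle\bigwedge^{p-1}}\cT_X)
\]
is the contraction with $H^{1,2}$. We need two general properties of Maurer--Cartan elements (see \cite{Ge}). Let
$R'\to R$ be a surjection of Artin algebras whose kernel $J$ is killed by $\m_{R'}$.
\begin{itemize}
\item[(i)] If the reduction of a solution $y'$ over $R'$ is equivalent to $y$, then $y'$ is equivalent to a
solution which reduces to $y$.
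\item[(ii)] For $v\in P^1\otimes J$ the solutions $y'$ and $y'+(\db+h)v$ are equivalent.
\end{itemize}

\subsection{Changing the form}
The following lemma is a version of the gauge transformations of \cite{SW}, and reflects the action of
differential forms on polyvector fields constructed in \cite{BGNT1}. We include a proof because we apply it to
elements which are not solutions and to forms which do not lie in $F^1A^\bullet$.

\begin{lemma}\label{lemma: gauge}
Suppose that $R$ is a complete local algebra, $x\in P^2\ho\m$ and $B\in A^2\ho\m$. Then there exist $y\in P^2\ho\m$
and an $R$-linear operator $N$ on $P^3\ho R$, which vanishes modulo $\m$, such that
\[
y\equiv x+B^{0,2}\pmod{\m^2},\qquad \curv_H(y)=(1+N)\,\curv_{H+dB}(x).
\]
\end{lemma}
\begin{proof}
For a homogeneous $w\in P^\bullet\ho R$ let $\delta_w\colon A^\bullet\ho R\to P^\bullet\ho R$ be the derivation
along $\epsilon_x$ which kills functions and sends $df$ to $[w,f]$. If $\iota_i$ is the contraction with
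$\partial/\partial z_i$, then
\[
\delta_w\omega=(-1)^{|w|+1}\sum_i(\partial_{\theta_i}w)\,\epsilon_x(\i�ota_i\omega).
\]
For $|w|=2$ this is the derivative of $\epsilon_x$ in the direction $w$. Put $Q=\db x+\frac12[x,x]$. We claim that
\begin{equation}\label{two identities}
d_x\epsilon_x(B)-\epsilon_x(dB)=\delta_QB,\qquad \delta_{\epsilon_x(B)}H'=\delta_{\epsilon_x(H')}B
\end{equation}
for every $3$-form $H'$. The first identity holds because $d_x\epsilon_x-\epsilon_xd$ and $\delta_Q$ are
derivations which agree on functions and on their differentials. For the second, note that
$\partial_{\theta_i}\epsilon_x(\omega)=\sum_j\pi_{ij}\,\epsilon_x(\iota_j\omega)$, where
$\pi_{ij}=-\partial_{\theta_i}\partial_{\theta_j}x$ is skew-symmetric. Hence both sides are equal to
$-\sum_{i,j}\pi_{ij}\,\epsilon_x(\iota_jB)\,\epsilon_x(\iota_iH')$.

Let $x_s$ be the solution of $\dot x_s=\epsilon_{x_s}(B)$ with $x_0=x$. It exists, and is polynomial in $s$ modulo
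each power of $\m$, since $B$ has coefficients in $\m$. Let $H_s=H+(1-s)dB$ and $\curv_s=\curv_{H_s}(x_s)$. By
\eqref{two identities}, applied at $x_s$,
\[
\dot\curv_s=d_{x_s}\epsilon_{x_s}(B)+\delta_{\epsilon_{x_s}(B)}H_s-\epsilon_{x_s}(dB)=\delta_{\curv_s}B .
\]
This is a linear differential equation for $\curv_s$ with coefficients in $\m$. So $y=x_1$ has the required
properties.
\end{proof}

\section{The trivial gerbe}\label{trivial}
From now on $X$ is a Calabi--Yau manifold, and we use the notations of \ref{subsection: CY}.

\subsection{The Kuranishi family}\label{subsection: Kuranishi}

\begin{thm}[\cite{BK}]\label{thm: BK}
For a compact K\"ahler manifold with trivial canonical bundle the differential graded Lie algebra $P^\bullet[1]$
is quasi-isomorphic to an abelian one. In particular, solutions of $\curv_0=0$ lift along all surjections of Artin
algebras.
\end{thm}

Let $S$ be the ring of formal functions on the vector space $\HT^2(X)$, and let $x^{(1)}\in P^2\ho\m_S$ be the
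tautological harmonic element. The \emph{Kuranishi family} is the unique $x\in P^2\ho\m_S$ such that
\begin{equation}\label{recursion}
x=x^{(1)}-\tfrac12\,\db^*\mathsf{G}[x,x],
\end{equation}
where $\mathsf{G}$ is the Green operator. The analogous objects on $\tX$ are denoted by $\tS$ and $\tilde x$. By
Theorem \ref{thm: BK} and Kuranishi's theory (see \cite{GM}) we have $\curv_0(\tilde x)=0$.

The family $\tilde x$ is $G$-equivariant. The inclusion $\HT^2(X)=\HT^2(\tX)^G\subset\HT^2(\tX)$ gives a surjection
$\tS\to S$, which takes $\tilde x$ to the pull-back of $x$. Hence $\curv_0(x)=0$ as well.

Since $\HT^1$ vanishes for all factors of \eqref{BB} except $T$, the space $\HT^2(\tX)$ is the direct sum of the
spaces $\HT^2$ of the factors. The operator $\db^*\mathsf{G}$ commutes with pull-back from a factor, and elements
which come from different factors have zero bracket. It follows from \eqref{recursion} that $\tilde x$ is the sum of
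the Kuranishi families of the factors. These are as follows.

\begin{itemize}
\item On $T$ the family $x_T=x_T^{(1)}$ is translation invariant. We write $H_1(T;\CC)=V\oplus\bar V$, where $V$ is
the holomorphic tangent space, and put $U=V\oplus\bar V^*$. The invariant elements of $P^\bullet(T)$ form the
algebra $\bigwedge^\bullet U$, and $\epsilon_{x_T}$ maps invariant forms to $\bigwedge^\bullet U\otimes\tS$.

\item On a factor $Y$ we have $\HT^2(Y)=H^1(Y;\cT_Y)$, so that $x_Y=\mu_Y$ is the usual Kuranishi family of complex
structures.

\item On a factor $Z$ we have $\HT^2(Z)=\CC\sigma_Z^{-1}\oplus H^1(Z;\cT_Z)\oplus\CC\bar\sigma_Z$. Denote by $t_Z$
and $b_Z$ the coordinates on the first and the last summand. The element $\bar\sigma_Z$ is central because its
coefficients are antiholomorphic. Therefore
\[
x_Z=t_Z\pi_Z+\mu_Z+b_Z\bar\sigma_Z ,
\]
where $\mu_Z$ is the Kuranishi family of complex structures and $\pi_Z\equiv\sigma_Z^{-1}$ modulo $\m$.
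\end{itemize}

\subsection{The Hodge filtration}\label{subsection: Hodge}
Consider one of the simply connected factors, and let $\mu$ be $\mu_Y$ or $\mu_Z$ accordingly. Let $F^p_\mu$ be the
$p$-th power of the kernel of $\epsilon_\mu$. It is a differential ideal in the algebra of forms with coefficients
in $\tS$. Locally $F^1_\mu$ is generated by the forms $dz_i-[\mu,z_i]$, so that $F^p_\mu$ is the image of
$F^pA^\bullet\ho\tS$ under an algebra automorphism which is the identity modulo $\m$. We recall the following well
known fact (cf.\ \cite{D}).

\begin{lemma}\label{lemma: Hodge}
Every harmonic form of type $(p,q)$ is the reduction modulo $\m$ of a closed form $\varphi\in F^p_\mu$ which depends
only on the parameters of $\mu$.
\end{lemma}
\begin{proof}
Suppose that $\varphi\in F^p_\mu$ is closed modulo $\m^i$. Modulo $\m^{i+1}$ the form $d\varphi$ is an exact element
of $F^pA^\bullet\otimes\m^i/\m^{i+1}$. On a compact K\"ahler manifold $F^pA^\bullet\cap dA^\bullet=dF^pA^\bullet$.
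Hence $\varphi$ can be corrected by an element of $\m^iF^p_\mu$ so as to become closed modulo $\m^{i+1}$.
\end{proof}

In degrees two and three choose a basis of harmonic forms of pure types $(p_\nu,q_\nu)$, and lift it to forms
$\varphi_\nu$ by Lemma \ref{lemma: Hodge}. Their classes are a basis of the cohomology with coefficients in $\tS$,
adapted to the Hodge filtration of $\mu$. We denote the latter by $F^\bullet_\mu$ as well.

\begin{lemma}\label{lemma: images}
On a factor $Y$ we have $\epsilon_{\tilde x}(\varphi_\nu)=0$ if $p_\nu>0$; put
$e_\nu=\epsilon_{\tilde x}(\varphi_\nu)$ if $p_\nu=0$. On a factor $Z$ we have
$\epsilon_{\tilde x}(\varphi_\nu)=t_Z^{p_\nu}e_\nu$ for some $e_\nu\in P^\bullet(Z)\ho\tS$. In both cases the
reductions of the $e_\nu$ modulo $\m$ are harmonic and linearly independent.
\end{lemma}
\begin{proof}
The case of $Y$ is clear. On $Z$ the generator $dz_i-[\mu,z_i]$ of $F^1_\mu$ is sent to $t_Z[\pi_Z,z_i]$. This proves
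divisibility. It also shows that $e_\nu$ reduces, up to sign, to the image of the chosen harmonic form under the
isomorphism $\Omega^{p_\nu}_Z\to\bigwedge^{p_\nu}\cT_Z$ induced by $\sigma_Z^{-1}$. This isomorphism is parallel, hence
preserves harmonicity.
\end{proof}

\section{The versal deformation of a gerbe}\label{main}
We fix a holomorphic gerbe $\cS$ on $X$ and the harmonic form $H$ of \ref{subsection: MC}.

\subsection{A representative adapted to the family}\label{subsection: adapted}

\begin{prop}\label{prop: adapted}
There exist an ideal $I\subset\m_S$ and a form $B\in A^2(X)\ho\m_S$ such that the following holds for every
homomorphism $\phi$ from $S$ to an Artin algebra $R$.
\begin{enumerate}
\item $\phi(I)=0$ if and only if $\epsilon_{\phi(x)}(H)$ is $d_{\phi(x)}$-exact.
\item If $\phi(I)=0$, then $\phi(\epsilon_x(H+dB))=0$.
\item If $\phi(I)$ lies in an ideal $J$ with $\m_RJ=0$, then $\phi(\epsilon_x(H+dB))$ is a harmonic element of
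$P^3\otimes J$.
\end{enumerate}
Moreover, $B$ does not depend on the coordinates along the summand $H^2(X;\cO_X)$ of $\HT^2(X)$.
\end{prop}

Property (1) determines $I$ and shows that it depends only on the cohomology class of $H$. This is the ideal
referred to in the introduction.

\begin{proof}
We begin with $\tX$. Since $b_1=0$ for the simply connected factors, the pull-back of $H$ can be written as
\[
H=H_T+\sum_F\,(H_{TF}+H_F),
\]
where $F$ runs over the simply connected factors and the terms are harmonic forms which lie in $H^3(T)$,
$H^1(T)\otimes H^2(F)$ and $H^3(F)$ respectively. Expanding in the bases of \ref{subsection: Hodge} we obtain a closed
form
\[
H'=H_T+\sum_\nu\gamma_\nu\wedge\varphi_\nu
\]
cohomologous to $H$, where the $\gamma_\nu$ are invariant forms on $T$ of degree one or zero with coefficients in
$\tS$. Modulo $\m$ the form $H'$ is harmonic, hence equal to $H$. Therefore $H'=H+d\widetilde B$, where
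$\widetilde B=d^*\mathsf{G}_d(H'-H)$ and $\mathsf{G}_d$ is the Green operator of $d$. The form $\widetilde B$ has
coefficients in $\m$ and depends only on the parameters of the $\mu_Y$ and $\mu_Z$.

By Lemma \ref{lemma: images},
\begin{equation}\label{expansion}
\epsilon_{\tilde x}(H')=\epsilon_{x_T}(H_T)+\sum_{Y}\sum_{p_\nu=0}\epsilon_{x_T}(\gamma_\nu)\,e_\nu
+\sum_Z\sum_\nu t_Z^{p_\nu}\,\epsilon_{x_T}(\gamma_\nu)\,e_\nu .
\end{equation}
After a basis of $\bigwedge^\bullet U$ is chosen this becomes a finite sum $\sum_i\kappa_i f_i$, in which
$\kappa_i\in\m_{\tS}$ and the $f_i\in P^3(\tX)\ho\tS$ reduce to linearly independent harmonic elements. Let $\tI$ be
the ideal generated by the $\kappa_i$. Then (2) and (3) hold on $\tX$. So does the ``only if'' part of (1), because
$\epsilon_{\tilde x}(d\widetilde B)=d_{\tilde x}\epsilon_{\tilde x}(\widetilde B)$.

Conversely, let $\phi\colon\tS\to R$, put $z=\phi(\tilde x)$, and suppose that $\sum\phi(\kappa_i)\phi(f_i)=d_zw$. We
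show that all $\phi(\kappa_i)$ vanish, by induction on the length of $R$. Choose a nonzero ideal $J\subset\m_R$ with
$\m_RJ=0$. By induction $\phi(\kappa_i)\in J$, so that $w$ is a cocycle modulo $J$. This means that $z$ and
$z+\varepsilon w$, where $\varepsilon^2=0$, define a solution of $\curv_0=0$ over
$R\times_{R/J}(R/J)[\varepsilon]$. By Theorem \ref{thm: BK} it lifts to $R[\varepsilon]$. In other words, $w$ is
congruent modulo $J$ to a $d_z$-cocycle, and we may assume that $w\in P^2\otimes J$. Then the harmonic element
$\sum\phi(\kappa_i)\phi(f_i)$ is equal to $\db w$. Hence it is zero, and so are the $\phi(\kappa_i)$.

Now let $I$ be the image of $\tI$ in $S$, and let $B$ be the average over $G$ of the image of $\widetilde B$ in
$A^2(\tX)\ho S$. The pull-back of $x$ is $G$-invariant, so $d_x$ and $\epsilon_x$ commute with averaging. In
particular, an element of $P^3(X)\otimes R$ is exact if and only if its pull-back is. Thus (1), (2) and (3) descend
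to $X$.
\end{proof}

\subsection{Versality}

\begin{lemma}\label{lemma: Bochner}
Let $w=\pi+\mu+\beta\in P^2$, and suppose that $(\db+h)w$ is harmonic. Then $\db\pi=0$ and $\db\mu=0$.
\end{lemma}
\begin{proof}
The components $\db\pi$ and $\db\mu+h\pi$ of $(\db+h)w$ are harmonic. The first is exact, hence zero. By Bochner's
principle $\pi$ is parallel. Therefore $h\pi$, which is the image of the harmonic form $H^{1,2}$ under a parallel
bundle map $\Omega^1_X\to\cT_X$, is harmonic. It follows that $\db\mu$ is harmonic, hence zero.
\end{proof}

\begin{thm}\label{thm: versal}
Suppose that $\cS$ is a holomorphic gerbe on a Calabi--Yau manifold $X$. Let $H$ be a closed $3$-form which
represents its Dixmier--Douady class, and let $I\subset S$ be the ideal of the locus where $\epsilon_x(H)$ is
$d_x$-exact. Then $S/I$ is the base of a versal deformation of $\cS$.
\end{thm}
\begin{proof}
We may assume that $H$ is the harmonic form fixed above. Let $B$ be as in Proposition \ref{prop: adapted}. Since
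$\curv_0(x)=0$, Lemma \ref{lemma: gauge} provides $y\in P^2\ho\m_S$ such that
\begin{equation}\label{family y}
y\equiv x^{(1)}+B^{0,2}\pmod{\m_S^2},\qquad \curv_H(y)=(1+N)\,\epsilon_x(H+dB).
\end{equation}
By Proposition \ref{prop: adapted}(2), $\phi(y)$ is a Maurer--Cartan element of $\mathfrak{s}_H\otimes\m_R$ for every
$\phi\colon S/I\to R$. In view of Theorem \ref{thm: BGNT} we get a morphism $\Hom(S/I,-)\to\Def(\cS)$, and we have
to show that it is smooth.

Let $R'\to R$ be a surjection whose kernel $J$ is killed by $\m_{R'}$. Suppose given $\phi\colon S/I\to R$ and a
solution $y'$ over $R'$ whose reduction is equivalent to $\phi(y)$. By \ref{subsection: MC}(i) we may assume that it
is equal to $\phi(y)$. Choose a lifting $\phi'\colon S\to R'$ of $\phi$ and put
\[
w=\phi'(y)-y'=\pi+\mu+\beta\in P^2\otimes J .
\]
We have $\phi'(I)\subset J$ and $\curv_H(y')=0$. Therefore \eqref{family y} and Proposition \ref{prop: adapted}(3)
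give
\begin{equation}\label{defect}
(\db+h)w=\curv_H(\phi'(y))=\phi'(\epsilon_x(H+dB)),
\end{equation}
and this element is harmonic. This is true for all choices of $\phi'$ and $y'$, which we now modify so as to make
$w$ vanish.

By Lemma \ref{lemma: Bochner} the elements $\pi$ and $\mu$ are $\db$-closed. Applying \ref{subsection: MC}(ii) with a
vector field $v$ we arrange that $\mu$ is harmonic. The liftings $\phi'$ form a torsor under $\HT^2(X)\otimes J$. By
\eqref{family y}, translating $\phi'$ by the class of a harmonic element $u$ adds to $w$ the sum of $u$ and a
$(0,2)$-form. Taking $u=-\pi-\mu$ we arrange that $w=\beta$.

Now $(\db+h)w=\db\beta$ is harmonic, hence zero. Applying \ref{subsection: MC}(ii) with a $(0,1)$-form $v$ we
arrange that $\beta$ is harmonic. Finally we translate $\phi'$ by the class of $-\beta$. This does not change
$\phi'(B)$, so we obtain $w=0$.

By \eqref{defect} the element $\epsilon_{\phi'(x)}(H)$ is now exact, and $\phi'(I)=0$ by Proposition
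\ref{prop: adapted}(1). Thus $\phi'$ is a homomorphism $S/I\to R'$ which lifts $\phi$ and induces the given
deformation.
\end{proof}

\subsection{The equations}\label{subsection: equations}
Put $m_Z=(\epsilon_{x_T}\otimes1)(H_{TZ})\in U\otimes H^2(Z)\otimes\tS$. Formula \eqref{expansion} shows that $\tI$
is defined by the following conditions:
\begin{enumerate}
\item[(E1)] $\epsilon_{x_T}(H_T)=0$ in $\bigwedge^3U\otimes\tS$;
\item[(E2)] $[H_Y]\in F^1_{\mu_Y}$ for every factor $Y$ of dimension three;
\item[(E3)] $t_Z=0$ for every factor $Z$ with $H_Z\neq0$;
\item[(E4)] $m_Z\in U\otimes F^1_{\mu_Z}$, \ $t_Zm_Z\in U\otimes F^2_{\mu_Z}$ \ and \ $t_Z^2m_Z=0$ \ for every
factor $Z$.
\end{enumerate}
Indeed, on a factor $Y$ an index with $p_\nu=0$ occurs only in degree three and only if $\dim Y=3$. On a factor $Z$
we have $h^{0,3}=0$, so all equations which come from $H_Z$ are divisible by $t_Z$. If $H_Z\ne0$, then
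$H_Z^{1,2}\neq0$ because $H_Z$ is a multiple of a real form, and one of these equations is $t_Z$ times a unit.

By Proposition \ref{prop: adapted}(1) the ideal $\tI$ is $G$-invariant, and by the construction of $I$
\begin{equation}\label{fixed locus}
\Spf S/I=(\Spf\tS/\tI)^G .
\end{equation}
Recall that in characteristic zero the fixed locus of a finite group acting on a smooth formal scheme is smooth.

\section{Application to the Tian--Todorov problem}\label{applications}

\subsection{Unobstructed gerbes}

\begin{thm}\label{thm: smooth}
Suppose that $X$ is a Calabi--Yau manifold which has finite fundamental group or dimension at most two. Then the
deformations of every holomorphic gerbe on $X$ are unobstructed.
\end{thm}
\begin{proof}
By Theorem \ref{thm: versal} and \eqref{fixed locus} it suffices to show that $\tS/\tI$ is a power series ring.

If the fundamental group is finite, then $T$ is a point and only (E2) and (E3) remain. The conditions for different
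factors involve different variables. Condition (E2) is empty if $H_Y=0$. Otherwise it is a single equation, whose
differential is the contraction $H^1(Y;\cT_Y)\to H^3(Y;\cO_Y)$ with $H_Y^{1,2}\ne0$. This map is nonzero by Serre
duality, which settles the first case.

In dimension at most two it remains to treat a two-dimensional torus with $H\neq0$. Here
$\bigwedge^3\bar V^*=0$, so the equations (E1) are divisible by the coordinate $t$ on $\bigwedge^2V$. As
$H^{1,2}\neq0$, one of them has a nonzero linear part. Hence $\tI=(t)$.
\end{proof}

\begin{example}\label{ex: threefold}
Let $X=T\times Z$, where $T=\CC/\ZZ[i]$ with coordinate $z$ and $Z$ is the Fermat quartic surface. The class of
$\sigma=\sigma_Z$ can be normalized to lie in $H^2(Z;\QQ(i))$. So a multiple of
\[
H=d\bar z\wedge\sigma+dz\wedge\bar\sigma
\]
represents the Dixmier--Douady class of a holomorphic gerbe. We have $\epsilon_x(dz)=\tau\,d\bar z$ for a coordinate
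$\tau$ on $H^1(T;\cT_T)$, and $m_Z=d\bar z\otimes(\sigma+\tau\bar\sigma)$. By the local Torelli theorem $\mu_Z$ can be
parametrized by $s\in H^{1,1}(Z)$ in such a way that $F^2_{\mu_Z}$ is spanned by
\[
\sigma+s-\frac{(s,s)}{2(\sigma,\bar\sigma)}\,\bar\sigma ,
\]
and $F^1_{\mu_Z}$ is its orthogonal complement. With $t=t_Z$, conditions (E4) are equivalent to
$2(\sigma,\bar\sigma)\tau=(s,s)$, $ts=0$ and $t^2=0$. Therefore
\[
S/I\cong\CC[[s_1,\ldots,s_{20},t,b_Z]]/(t^2,ts_1,\ldots,ts_{20}).
\]
The Poisson structure $\sigma^{-1}$ deforms the gerbe to first order, and this deformation does not extend to second
order. (Classes of this shape are familiar in physics as supersymmetric fluxes on the product of a K3 surface and an
elliptic curve.)
\end{example}

\subsection{Isotropic subspaces of $3$-forms}\label{subsection: isotropic}
Let $H\in\bigwedge^3W^*$, where $W$ is a finite dimensional complex vector space. A subspace $E\subset W$ is
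\emph{isotropic} if $H\vert_E=0$. This condition defines a closed subscheme of the Grassmannian, and we denote its
completion at $E$ by $\Iso(H,E)$. We call an isotropic subspace \emph{nondegenerate} if the map
\[
W/E\to{\textstyle\bigwedge^2}E^*,\qquad w\mapsto(\iota_wH)\vert_E
\]
is injective.

\begin{lemma}\label{lemma: torus}
Suppose that $X=T$ is a torus and that $\bar V\subset H_1(T;\CC)$ is nondegenerate for $H$. Then $\Spf S/I$ is the
product of $\Iso(H,\bar V)$ and a smooth formal scheme.
\end{lemma}
\begin{proof}
Regard the components $\pi$ and $\mu$ of $x_T$, with suitable signs, as linear maps $V^*\to V$ and $\bar V\to V$. Then
$\epsilon_{x_T}(H)$ is the pull-back of $H$ by
\begin{equation}\label{anchor}
V^*\oplus\bar V\to V\oplus\bar V,\qquad(\xi,v)\mapsto\pi\xi+\mu v+v .
\end{equation}
It does not involve the component $\beta$. Among the equations (E1) are
\[
H(\pi\xi,\,v+\mu v,\,v'+\mu v')=0 .
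\]
They form a homogeneous linear system for $\pi$ whose matrix is injective modulo $\m$, so they imply $\pi=0$. What
remains of (E1) says that the graph of $\mu$ is isotropic.
\end{proof}

\begin{lemma}\label{lemma: sum}
Suppose that $E\subset W$ and $E'\subset W'$ are nondegenerate isotropic subspaces for $H$ and $H'$. Then
$E\oplus E'$ is nondegenerate for $H\oplus H'$, and
\[
\Iso(H\oplus H',E\oplus E')=\Iso(H,E)\times\Iso(H',E').
\]
\end{lemma}
\begin{proof}
The first claim is clear. A deformation of $E\oplus E'$ over an Artin algebra is the image of a map
$(e,e')\mapsto(e+\mu e+\lambda e',\;e'+\mu'e'+\lambda'e)$, where $\mu,\lambda$ and $\mu',\lambda'$ have coefficients in
$\m$ and take values in fixed complements of $E$ and $E'$. Let $J$ be the ideal generated by the entries of $\lambda$
and $\lambda'$. If the deformation is isotropic, then evaluation on $e_1,e_2\in E$ and $e'\in E'$ gives
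$H(e_1,e_2,\lambda e')\in\m J$. So the entries of $\lambda$, and by symmetry those of $\lambda'$, lie in $\m J$. Hence
$J=0$.
\end{proof}

\begin{prop}\label{prop: universal}
Let $M$ be a scheme of finite type over $\QQ$ and $\zeta\in M(\CC)$. There exist a vector space $W$ and a $3$-form
$H$ on it, both defined over $\QQ$, and complementary nondegenerate isotropic subspaces $E_1,E_2\subset W$ such that
\begin{enumerate}
\item $E_1$ is defined over $\QQ(\zeta)$, and $\Iso(H,E_1)$ has the singularity of $M$ at $\zeta$;
\item $E_2$ is defined over $\QQ$, and $\Iso(H,E_2)$ is a reduced point.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $M$ is affine and, after introducing new variables for monomials, that it is given by equations of
degree at most two. Thus $M$ is the subscheme of $\{w_0=1\}\subset\mathbb{A}^{n+1}$ defined by equations
$B_k(w,w)=0$, where the $B_k(y,z)$ are rational bilinear forms. We include among the $B_k$ all the forms
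$y_iz_0-y_0z_i$, which does not change $M$.

Let $W=W_1\oplus W_2$, with the following coordinates ($0\le i\le n$, $1\le j\le m$):
\[
\text{on }W_1:\quad a,\ b,\ p_i,\ q_i,\ c_k,\ x'_j,\ x''_j;\qquad\quad
\text{on }W_2:\quad y_i,\ z_i,\ y'_j,\ y''_j .
\]
The coordinates with primes are called \emph{auxiliary}. Choose $m$ so large that $\binom m2\ge\dim W_1$. To every
coordinate $\xi$ on $W_1$ assign a $2$-form $\tau_\xi=y'_jy'_l+y''_jy''_l$, using different pairs $j<l$ for different
$\xi$. In the same way assign to every auxiliary coordinate $\eta$ on $W_2$ a form
$\rho_\eta=x'_jx'_l+x''_jx''_l$. Here and below products of linear forms are exterior products. Put
\begin{equation}\label{the form}
H=\sum_i a\,p_i\,y_i+\sum_i b\,q_i\,z_i+\sum_kc_k\,B_k(y,z)+\sum_\xi\xi\,\tau_\xi+\sum_\eta\eta\,\rho_\eta .
\end{equation}

Let $E_2=W_2$. It is isotropic, and it is nondegenerate because the $\tau_\xi$ are linearly independent. A first order
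deformation of $E_2$ is given by equations $\xi=\nu_\xi$ with $\nu_\xi\in W_2^*$, subject to
\[
\sum_k\nu_{c_k}B_k(y,z)+\sum_\xi\nu_\xi\tau_\xi=0 .
\]
The monomials with exactly two factors $y'$ show that each $\nu_\xi$ is a combination of the $y'_j$. Likewise it is a
combination of the $y''_j$. Hence $\nu_\xi=0$, which proves (2).

Let $E_1$ be given by $y_i=\zeta_ia$, $z_i=\zeta_ib$ and $\eta=0$ for all auxiliary $\eta$. It is complementary to
$E_2$, and it is isotropic since $B_k(\zeta,\zeta)=0$. The contractions of $H$ with the basis vectors of $W_2$ restrict
on $E_1$ to $ap_i$, $bq_i$ and $\rho_\eta$ modulo multiples of the $c_k$. So $E_1$ is nondegenerate.

A point of $\Iso(H,E_1)$ over an Artin algebra $R$ is a choice of linear forms $y_i,z_i,\eta\in W_1^*\otimes R$, reducing
to those above, for which \eqref{the form} vanishes in $\bigwedge^3W_1^*\otimes R$. We solve this equation in three
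steps.

First, let $J\subset\m_R$ be generated by all coefficients of the $\eta$, together with the coefficients of the
auxiliary coordinates in the $y_i$ and $z_i$. The fourth sum in \eqref{the form} vanishes modulo $J^2$. For an
auxiliary coordinate $\xi$ on $W_1$, the monomials $ap_i\xi$ and $bq_i\xi$ show that the coefficients of $\xi$ in $y_i$
and $z_i$ lie in $J^2$. Modulo $J^2$, monomials with two auxiliary factors come only from the last sum. Those with
exactly two factors $x'$ and those with exactly two factors $x''$ show that all coefficients of the $\eta$ lie in $J^2$.
Thus $J=J^2$, so $J=0$ and only the first three sums remain.

Second, the monomials $ap_ib$ and $ap_iq_j$ show that $y_i$ does not involve $b$ or $q_j$. Similarly $z_i$ does not
involve $a$ or $p_j$. The third sum then contains no monomials $ap_ic_k$ or $bq_ic_k$, so $y_i$ and $z_i$ do not involve
$c_k$ either. Therefore
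\[
y_i=u_ia+\sum_js_{ij}p_j,\qquad z_i=v_ib+\sum_js'_{ij}q_j ,
\]
and the remaining equations say that the matrices $s$ and $s'$ are symmetric and that $B_k(y,z)=0$ for all $k$.

Third, $u_0$ and $v_0$ are units because $\zeta_0=1$. The equations $y_iz_0=y_0z_i$ are therefore equivalent to
$y_i=w_iy_0$ and $z_i=w_iz_0$, where $w_i=u_i/u_0$. The other equations $B_k(y,z)=0$ become $B_k(w,w)=0$, and the
symmetry conditions become $s_{ij}=s_{00}w_iw_j$ and $s'_{ij}=s'_{00}w_iw_j$. A solution is thus the same as a point
$w\in M(R)$ which reduces to $\zeta$, together with arbitrary elements $u_0-1$, $v_0-1$, $s_{00}$, $s'_{00}$ of $\m_R$.
This proves (1).
\end{proof}

\subsection{The singularities which occur}

\begin{thm}\label{thm: murphy}
The singularities of versal deformations of holomorphic gerbes on Calabi--Yau manifolds are exactly the
singularities of schemes of finite type over $\QQ$ at complex points. All of them occur for gerbes on complex
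tori, and those at rational points occur for gerbes on abelian varieties.
\end{thm}
\begin{proof}
Given $M$ and $\zeta$, let $W$, $H$, $E_1$, $E_2$ be as in Proposition \ref{prop: universal}. Let $\Lambda$ be the
space of $\QQ(i)$-points of $W$, regarded as a vector space over $\QQ$. It carries the rational $3$-form
$\operatorname{Tr}_{\QQ(i)/\QQ}H$. We have $\Lambda\otimes\CC=W\oplus W$. Under this identification the form becomes
$H\oplus H$ and complex conjugation becomes $(w,w')\mapsto(\bar w',\bar w)$.

The subspace $\bar V:=E_1\oplus E_2$ is complementary to its conjugate $V=E_2\oplus\bar E_1$. Hence, together with a
lattice in $\Lambda$, it defines a complex torus $T$. As $\bar V$ is isotropic, a nonzero multiple of $H\oplus H$ is
the Dixmier--Douady class of a holomorphic gerbe on $T$. By Theorem \ref{thm: versal} and Lemmas \ref{lemma: torus}
and \ref{lemma: sum}, the versal deformation of this gerbe has the singularity of $M$ at $\zeta$. If $\zeta$ is
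rational, then $\bar V$ is defined over $\QQ(i)$, so that the complex structure preserves $\Lambda$. In this case $T$
is isogenous to a power of $\CC/\ZZ[i]$ and is an abelian variety.

Conversely, let $\cS$ be a holomorphic gerbe on a Calabi--Yau manifold. The parameters of the $\mu_Y$ enter only the
conditions (E2), which define a smooth formal scheme, as we saw in the proof of Theorem \ref{thm: smooth}. The $b_Z$
do not enter the conditions at all. So $\Spf\tS/\tI$ is, $G$-equivariantly, the product of a smooth formal scheme and
the locus $\Sigma$ defined by (E1), (E3) and (E4) in the remaining variables.

These variables can be described algebraically. The graph of $x_T\in\bigwedge^2U$ is a maximal isotropic subspace $L$ of
$H_1(T)\oplus H^1(T)$ for the natural symmetric pairing, and $x_T$ is a coordinate on the variety
$\operatorname{OG}$ of such subspaces. With a suitable choice of sign, \eqref{anchor} is the projection
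$L\to H_1(T)$, so that $\epsilon_{x_T}$ is the pull-back to $L$. By the local Torelli theorem (\cite{Be}), the map
$\mu_Z\mapsto F^2_{\mu_Z}$ identifies the parameter space of $\mu_Z$ with a formal neighborhood in the quadric
$\mathcal{Q}_Z\subset\mathbb{P}(H^2(Z))$ of the Beauville--Bogomolov form. This form is rational, and
$F^1_{\mu_Z}=(F^2_{\mu_Z})^\perp$. Since $H$ is a multiple of a rational class, $\Sigma$ is the completion at a complex
point of a closed subscheme
\[
M'\subset\operatorname{OG}\times\prod_Z(\mathcal{Q}_Z\times\mathbb{A}^1)
\]
defined over $\QQ$, where $t_Z$ is the coordinate on $\mathbb{A}^1$.

The group $G$ acts on $\operatorname{OG}\times\prod\mathcal{Q}_Z$ through its action on rational cohomology. On the
coordinates $t_Z$ it acts by monomial matrices, whose nonzero entries become roots of unity after the $\sigma_Z$ are
rescaled. Hence $M=(M')^G$ is defined over a number field, and can be regarded as a scheme of finite type over $\QQ$. By
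\eqref{fixed locus} the ring $S/I$ has the singularity of $M$ at a complex point.
\end{proof}

\begin{remark}
For real $H$ the equation $\curv_H=0$ is, up to normalization, the one which governs deformations of $X$ as an
$H$-twisted generalized complex manifold (\cite{Gu}). If the canonical bundle is trivial, then a holomorphic volume form
is closed for $d+H$, so that $X$ is a twisted generalized Calabi--Yau manifold in the sense of \cite{H}. Thus Theorem
\ref{thm: versal} also describes the formal deformations of these structures, and Example \ref{ex: threefold} shows that
the generalized K\"ahler hypothesis of \cite{L} cannot be omitted even when $X$ is projective.
\end{remark}

\end{document}
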